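\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Schur--Weyl reciprocity for the quantum superalgebra\\ over an arbitrary field}
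\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every field, every nonzero $q$ and every $r$, whether Schur--Weyl
reciprocity holds between $U_q^\sigma(\gl(m,n))$ and the Iwahori--Hecke algebra on
$V^{\otimes r}$. Let $m,n\ge1$ and let $\ell$ be the quantum characteristic. The Hecke algebra
maps onto the commutant of the quantum superalgebra for all $r$ if and only if $m+n<\ell$.
When $m+n\ge\ell$, it does so exactly for $r$ below an explicit threshold. The case $q=1$
answers a question of Coulembier, Etingof, Kleshchev and Ostrik. We also prove that the
commutant has its generic dimension when $m+n\le\ell$, and that this can fail when $m+n=\ell+1$.
\end{abstract}

\section{Introduction}
Schur showed that the general linear group and the symmetric group generate each other's
commutants on the tensor powers of a complex vector space. Sergeev \cite{Ser} and
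Berele--Regev \cite{BR} proved the analogue for $\gl(m,n)$, and Jimbo \cite{Jim} proved the
quantum analogue. Moon \cite{Moon} and Mitsuhashi \cite{Mit} combined the two: over $\Q(q)$,
the images of $U_q^\sigma(\gl(m,n))$ and of the Iwahori--Hecke algebra $\cH_r$ on
$V^{\otimes r}$ are mutual commutants, where $V$ is the vector representation.

For $n=0$ the reciprocity survives every specialization, by De Concini--Procesi \cite{DP}
and Du--Parshall--Scott \cite{DPS}. For $m,n\ge1$, the commutant of $\cH_r$ is understood
integrally through the work of Du--Rui \cite{DR}, El Turkey--Kujawa \cite{EK} and Du--Gu
\cite{DG}. The other commutant behaves differently. Coulembier, Etingof, Kleshchev and Ostrik
\cite{CEKO} studied the map
\[
K\fS_r\longrightarrow\End_{GL(m|n)}(V^{\otimes r})
\]
over a field $K$ of characteristic $p>2$. They determined when it is injective, and deduced
that it can be surjective for all $r$ only if $m+n<p$. They left open whether this condition
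is sufficient, and proved that it is for $m=n=1$, which settles $p=3$. They also proposed
showing that the dimension of the target is independent of $p$.

We treat these problems for all values of $q$ at once. Let $K$ be any field and $q\in K^\times$.
Let $[a]\in K$ be the value of the Laurent polynomial $(q^a-q^{-a})/(q-q^{-1})$. Let $\ell$ be
the least positive integer with $[\ell]=0$, or $\ell=\infty$ if there is none. Let $U$ be the
divided power form of $U_q^\sigma(\gl(m,n))$ over $K$. For $m,n\ge1$ put $R=\infty$ if
$m+n<\ell$, and otherwise put
\begin{equation}\label{R}
R=(m+1)(n+1)-\max_{\substack{1\le u\le m,\ 1\le u'\le n\\ u+u'=m+n+2-\ell}}uu'.
\end{equation}

\begin{Main}
Let $m,n,r\ge1$. The action of $\cH_r$ gives all of $\End_U(V^{\otimes r})$ if and only if
$r<R$. In particular, it does so for all $r$ if and only if $m+n<\ell$.
\end{Main}

Theorem \ref{main} states this together with the other half of the reciprocity. For $q=1$ in
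characteristic $p>2$ we have $\ell=p$, and $U$ has the same commutant as $GL(m|n)$
(see \cite[\S3]{BK}). So the condition of \cite{CEKO} is sufficient. In this case $R-1$ is the
injectivity bound of \cite[Theorem A]{CEKO}. The idea that early loss of injectivity forces
loss of surjectivity is also theirs.

We further show that $\dim\End_U(V^{\otimes r})$ has its generic value whenever $m+n\le\ell$
(Theorem \ref{dim}). It is not independent of the characteristic in general: it jumps for
$GL(2|2)$, $p=3$, $r=7$ (Theorem \ref{jump}). We do not compute this dimension in general when
$m+n>\ell$.

The main step is to bound both the commutant and the kernel of the Hecke action from above by
their generic dimensions. We do this by deleting basis vectors of $V$ one at a time. Since only
upper bounds are needed, left exact sequences suffice, and no semisimplicity or vanishing
theorem is required.

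\section{The sign $q$-permutation representation over a field}
Put $d=m+n$. Let $V$ have basis $v_1,\dots,v_d$, with $|v_k|=0$ for $k\le m$ and $|v_k|=1$ for
$k>m$. Write $X_r=V^{\otimes r}$. The algebra $\cH_r$ is generated over $K$ by
$T_1,\dots,T_{r-1}$, subject to the braid relations and $(T_i-q)(T_i+q^{-1})=0$. It is a
symmetric algebra, with dual bases $\{T_w\}$ and $\{T_{w^{-1}}\}$. Put $\theta_k=q$ for $k\le m$
and $\theta_k=-q^{-1}$ for $k>m$. As in \cite{Mit}, $T_i$ acts on the right of $X_r$, in
positions $i$ and $i+1$, by
\begin{equation}\label{T}
(v_k\otimes v_l)T=
\begin{cases}
\theta_k\,v_k\otimes v_k&\text{if $k=l$,}\\
(-1)^{|v_k||v_l|}v_l\otimes v_k+(q-q^{-1})v_k\otimes v_l&\text{if $k<l$,}\\
(-1)^{|v_k||v_l|}v_l\otimes v_k&\text{if $k>l$.}
\end{cases}
\end{equation}
Let $\cA_r$ be the image and $\cI_r$ the kernel of this representation.

For a composition $\nu=(\nu_1,\dots,\nu_d)$ of $r$, let $\theta_\nu$ be the character of the
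corresponding parabolic subalgebra which sends the generators of the $k$-th block to $\theta_k$.
Put $z_\nu=\sum_{w\in\fS_\nu}\theta_\nu(T_w)T_w$. The $\nu$-weight space of $X_r$ is induced from
$\theta_\nu$, so
\begin{equation}\label{perm}
X_r\cong\bigoplus_\nu z_\nu\cH_r.
\end{equation}

\begin{Prop}\label{kernel}
If $m,n\ge1$ and $m+n\ge\ell$, then $\cI_R\ne0$.
\end{Prop}
\begin{proof}
It suffices to find a nonzero left $\cH_R$-module $D$ killed by every $z_\nu$. The $z_\nu$ then
generate a proper two-sided ideal. Its orthogonal complement is nonzero and annihilates
\eqref{perm}.

Choose $u,u'$ attaining the maximum in \eqref{R}, and put $a=m+1-u$ and $b=n+1-u'$. Then
$a+b=\ell$. If $a=1$, then $R=m(\ell-1)+n+1$. Hence every $\nu$ has $\nu_k\ge\ell$ for some
$k\le m$, or $\nu_k\ge2$ for some $k>m$, and we may take for $D$ the character $T_i\mapsto q$.
If $b=1$, we take $T_i\mapsto-q^{-1}$ in the same way.

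Suppose that $a,b\ge2$. We use one of Wenzl's modules \cite{Wen}, described by tableaux on the
cylinder $\Z^2/\Z(a,-b)$. Order the cylinder by the vertical steps $(i,j)<(i+1,j)$ and the
horizontal steps $(i,j)<(i,j+1)$. Since $a,b\ge2$, these steps are exactly the covering
relations. The box $(i,j)$ has residue $j-i\in\Z/\ell\Z$. Let $\Lambda$ be the image of the
rectangle $[1,m+1]\times[1,n+1]$. It has $(m+1)(n+1)-uu'=R$ boxes.

The set $\Lambda$ is the whole interval from $(1,1)$ to $(m+1,n+1)$, and is therefore convex.
Indeed, $(i+ca,j-cb)$ lies in the rectangle when the integer $c$ satisfies two lower and two
upper bounds. For a box in the interval, each lower bound is compatible with each upper bound,
either by hypothesis or because $a\le m$ and $b\le n$.

Let $D$ have as basis the order preserving bijections $t:\Lambda\to\{1,\dots,R\}$, and set
\[
T_i\,t=\frac{q^c}{[c]}\,t+\frac{[c+1]}{[c]}\,s_it .
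\]
Here $c$ is the residue of $t^{-1}(i+1)$ minus that of $t^{-1}(i)$, and $s_it$ is read as $0$ if
it does not preserve the order. The coefficients depend only on $c$ modulo $\ell$. Three
consecutive entries occupy a convex set which misses some residue, as $\ell\ge4$. Cutting the
cylinder along that residue turns the set into an ordinary skew diagram, whose contents are
distinct and differ by less than $\ell$. So the denominators are nonzero, and the quadratic and
braid relations are specializations of those of the seminormal form for skew diagrams
\cite[\S3]{RR}. Distant generators clearly commute.

Suppose that $0\ne x\in z_\nu D$. Then $T_ix=\theta_kx$ for the generators $T_i$ of the $k$-th
block. Choose $t$ occurring in $x$, and let $\Lambda_k$ be the set of boxes containing the $k$-th
block of entries. If $i$ and $i+1$ occupy incomparable boxes, then $c\not\equiv\pm1$, so both
off-diagonal entries of $T_i$ on the span of $t$ and $s_it$ are nonzero. It follows that every
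tableau with the same sets $\Lambda_k$ occurs in $x$.

Two boxes of $\Lambda_k$ joined by a step have consecutive entries $i,i+1$ in one of these
tableaux. On that tableau $T_i$ acts by $q$ for a horizontal step and by $-q^{-1}\ne q$ for a
vertical step. Hence $\Lambda_k$ contains no vertical step for $k\le m$, and no horizontal step
for $k>m$. Following the first column of the rectangle, we find $(m+1,1)\in\Lambda_k$ with $k>m$.
Following the last row, we then find $(m+1,n+1)\in\Lambda_k$ with $k>m+n$, which is impossible.
\end{proof}

\section{The quantum superalgebra and slices of its modules}
Let $\cZ=\Z[\mathbf q,\mathbf q^{-1}]$, with $\mathbf q$ an indeterminate. We use the Hopf
algebra $U_{\mathbf q}^\sigma(\gl(m,n))$ and its action on $V$ as given in \cite{BKK} and
\cite[\S3]{Mit}. Its Lusztig form is generated over $\cZ$ by $\sigma$, the Cartan generators and
their binomial coefficients, and the divided powers $e_i^{(k)},f_i^{(k)}$. Let $U=U(m,n)$ be its
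specialization to $K$ at $\mathbf q=q$. The action of $U$ on $X_r$ commutes with $\cH_r$
\cite[Proposition 4.2]{Mit}. Let $\cB_r$ be its image, and put $\cE_r=\End_U(X_r)$.

In Sections 3--5, a \emph{module} is a finite dimensional $U$-module which is the direct sum of
its weight spaces $M_\nu$, $\nu\in\Z^d$, with $\sigma$ acting on $M_\nu$ by
$(-1)^{\nu_{m+1}+\dots+\nu_d}$. We allow $m=0$ or $n=0$. If both vanish, a module is a vector
space. The first $m$ coordinates of a weight are called even and the others odd.

We need the following facts. The first two come from the rank one subalgebras. For the others
see \cite[\S\S3.8--3.10]{EK} or \cite[\S2]{DLZ}.
\begin{enumerate}
\item[(U1)] The set of weights of a module is stable under $\fS_m\times\fS_n$.
\item[(U2)] If $m,n\ge1$, then $e_mf_m+f_me_m$ acts on $M_\nu$ by $[\nu_m+\nu_{m+1}]$.
\item[(U3)] We have $U=U^+U^0U^-=U^-U^0U^+$. There are root vectors $e_{ij}$ of weight
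$\epsilon_i-\epsilon_j$ such that $U^+$ (resp.\ $U^-$) is spanned by the products of divided
powers $e_{ij}^{(k)}$ with $i<j$ (resp.\ $i>j$), taken in any fixed order. Here $k\le1$ for odd
roots.
\item[(U4)] The elements $e_{1d}$ and $e_{d1}$ supercommute with $e_i^{(k)}$ and $f_i^{(k)}$ for
$1<i<d-1$.
\end{enumerate}

The algebra $U$ has an anti-involution which fixes $U^0$, exchanges $e_i$ and $f_i$ up to Cartan
factors, and preserves the comultiplication \cite{BKK}. It defines an exact duality
$M\mapsto M^\vee$ which preserves weights and satisfies $(M\otimes N)^\vee=M^\vee\otimes N^\vee$.
Simple modules are determined by their highest weights. So the left and right duals of $V$ are
isomorphic to one module $V^*$, and $\vee$ fixes $V$, $V^*$ and $X_r$. Moreover
\begin{equation}\label{swap}
V^*\otimes V\cong V\otimes V^*.
\end{equation}
Indeed, the map obtained from $T$ by adjunction sends $v_j^*\otimes v_k$ to a nonzero multiple of
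$v_k\otimes v_j^*$ plus $\delta_{jk}(q-q^{-1})\sum_{l>k}v_l\otimes v_l^*$, so it is invertible.

Define the \emph{slices} of a module $M$ by
\[
M[c]_0=\bigoplus_{\nu_1=c}M_\nu\quad(m\ge1),\qquad
M[c]_1=\bigoplus_{\nu_d=c}M_\nu\quad(n\ge1).
\]
They are modules for $U(m-1,n)$ and $U(m,n-1)$ respectively, where in the second case we multiply
the action of $\sigma$ by $(-1)^c$. Terms involving a slice which is not defined are always to be
omitted. Slicing is exact and commutes with $\vee$, and
\[
(M\otimes N)[c]_i\cong\bigoplus_{c'}M[c']_i\otimes N[c-c']_i.
\]
For $i=1$, the extra sign in the comultiplication is removed by $1\otimes\sigma^{c'}$.

Call $M$ \emph{$(i,c)$-bounded} if $M[c']_i=0$ for all $c'<c$. By (U1), this means that all
coordinates of parity $i$ of all weights are at least $c$. Call $M$ \emph{$(i,c)$-tight} if in
addition $N[c]_i\ne0$ for every nonzero submodule $N$. Let $\cC(m,n;a,b)$ be the category of
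modules which are $(0,a)$-bounded and $(1,b)$-bounded. Let $\Gamma^{a,b}M$ be the largest
submodule of $M$ in this category. The largest quotient of $M^\vee$ in the category is
$(\Gamma^{a,b}M)^\vee$.

\begin{Lem}\label{basic}
\begin{enumerate}
\item[\rm(1)] If $M$ is $(i,c)$-bounded and $L$ is a submodule of $M[c]_i$, then $(UL)[c]_i=L$.
\item[\rm(2)] Let $M\in\cC(m,n;a,b)$, with $[a+b]\ne0$ or $mn=0$. Then
$M[a]_0\in\cC(m-1,n;a,b+1)$ and $M[b]_1\in\cC(m,n-1;a+1,b)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $i=0$. Operators which lower $\nu_1$ kill $L$, so (U3) gives
\begin{equation}\label{PBW}
UL=\sum e_{12}^{(k_2)}\cdots e_{1d}^{(k_d)}L.
\end{equation}
The claim follows. For $i=1$, use $e_{d,d-1},\dots,e_{d1}$ instead.

(2) We may assume $mn\ne0$. If a weight has an even coordinate $a$ and an odd coordinate $b$, then
by (U1) there is a weight $\nu$ with $\nu_m=a$ and $\nu_{m+1}=b$. Both $e_m$ and $f_m$ kill
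$M_\nu$, contrary to (U2).
\end{proof}

\begin{Lem}\label{tight}
Let $Z$ be $(i,c)$-tight, and let $(W,s)$ be $(V,1)$ or $(V^*,0)$. Every $(i,c+s)$-bounded
submodule $Y$ of $Z\otimes W$ is $(i,c+s)$-tight, and $Y[c+s]_i$ embeds in
$Z[c]_i\otimes W[s]_i$.
\end{Lem}
\begin{proof}
Omit the index $i$. Let $p$ be the projection of $(Z\otimes W)[c+s]$ onto $Z[c]\otimes W[s]$. We
claim that a submodule $Y'\subseteq Y$ with $p(Y'[c+s])=0$ is zero.

The left tensor factors of elements of $Y'$ span a submodule $Z'$ of $Z$, namely the image of the
contraction $Y'\otimes W^*\to Z$. The slice $Z'[c]$ comes from the components of $Y'[c+s']$ in
$Z[c]\otimes W[s']$. These vanish for $s'>s$ because $W[s']=0$, for $s'<s$ by boundedness, and for
$s'=s$ by assumption. Since $Z$ is tight, $Z'=0$, and hence $Y'=0$.

The claim shows that $Y$ is tight. Apply it also to the submodule generated by
$Y[c+s]\cap\ker p$. By Lemma \ref{basic}(1), we find that $p$ is injective on $Y[c+s]$.
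\end{proof}

\begin{Lem}\label{seq}
For $Z\in\cC(m,n;a-1,b-1)$ there is an exact sequence
\[
0\longrightarrow(\Gamma^{a,b}Z)\otimes V\longrightarrow\Gamma^{a,b}(Z\otimes V)
\longrightarrow Y_0\oplus Y_1
\]
in $\cC(m,n;a,b)$, where $Y_0$ is $(0,a)$-tight, $Y_1$ is $(1,b)$-tight, and
\[
Y_0[a]_0\hookrightarrow Z[a-1]_0,\qquad Y_1[b]_1\hookrightarrow Z[b-1]_1.
\]
\end{Lem}
\begin{proof}
Put $Z_0=\Gamma^{a,b-1}Z$ and $Z_1=\Gamma^{a-1,b}Z$. Let $Y_i$ be the image of
$\Gamma^{a,b}(Z\otimes V)$ in $(Z/Z_i)\otimes V$. The sequence is exact because
$Z_0\cap Z_1=\Gamma^{a,b}Z$. If $m=0$ then $Y_0=0$, and if $n=0$ then $Y_1=0$. Otherwise, by
maximality, $Z/Z_0$ is $(0,a-1)$-tight and $Z/Z_1$ is $(1,b-1)$-tight. Now apply Lemma
\ref{tight}, noting that $V[1]_i$ is the trivial module.
\end{proof}

\section{Upper bounds for spaces of homomorphisms}
Call a type $\tau=(m,n;a,b)$ \emph{admissible} if $mn=0$, or if
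\[
a+b\ge1\quad\text{and}\quad a+b+m+n\le\ell+1.
\]
Then $\tau_0=(m-1,n;a,b+1)$ and $\tau_1=(m,n-1;a+1,b)$ are admissible too, and Lemma
\ref{basic}(2) applies to $\tau$. For $M\in\cC(\tau)$ we define left exact functors by
\begin{gather*}
\partial_0M=M[a]_0\in\cC(\tau_0),\qquad \partial_1M=M[b]_1\in\cC(\tau_1),\\
EM=\Gamma^{a,b}(M\otimes V^*),\qquad \Gamma_0M=\Gamma^{a+1,b}M,\qquad\Gamma_1M=\Gamma^{a,b+1}M.
\end{gather*}
The last three are assigned the types $\tau$, $(m,n;a+1,b)$ and $(m,n;a,b+1)$. Within
$\cC(\tau)$ we abbreviate $(0,a)$-tight and $(1,b)$-tight to $0$-tight and $1$-tight.

These functors have combinatorial counterparts. Let $\cP(m,n)$ be the set of pairs
$(\alpha,\beta)$ of partitions with at most $m$ and $n$ parts respectively. Regard it as an
orthonormal basis of $\Z\cP(m,n)$. Let $F$ send a pair to the sum of the pairs in $\cP(m,n)$
obtained by adding one box, and let $E$ be its adjoint. Let $\iota_0$ and $\iota_1$ be the
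inclusions of $\Z\cP(m-1,n)$ and $\Z\cP(m,n-1)$, with adjoints $\partial_0$ and $\partial_1$. Put
\[
\Gamma_0(\alpha,\beta)=(\alpha-(1^m),\beta),\qquad\Gamma_1(\alpha,\beta)=(\alpha,\beta-(1^n)),
\]
where a pair with a negative part is zero. For $\{i,j\}=\{0,1\}$ we have
\begin{equation}\label{comb}
\begin{aligned}
\partial_iF&=F\partial_i,&\partial_i\iota_i&=1,&\partial_i\iota_j&=\iota_j\partial_i,\\
EF&=FE+\iota_0\partial_0+\iota_1\partial_1,\quad&E\iota_i&=\iota_iE,\quad\\
\Gamma_iF&=F\Gamma_i+\iota_i\Gamma_i\partial_i,&\Gamma_i\iota_i&=0,&\Gamma_i\iota_j&=\iota_j\Gamma_i.
\end{aligned}
\end{equation}
The formula for $EF$ is a truncation of the usual commutation rule on Young's lattice. Within
$m$ rows, the number of addable boxes of $\alpha$ minus the number of removable boxes is $1$ if
$\alpha_m=0$ and $0$ otherwise. The extra term in $\Gamma_iF$ accounts for adding the first box
of the last permitted row. The remaining identities are immediate.

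We now define a relation $M\preceq\chi$ between modules $M\in\cC(\tau)$ and elements
$\chi\in\Z\cP(m,n)$, for all admissible $\tau$ simultaneously. It holds when it can be derived by
finitely many uses of the following rules.
\begin{enumerate}
\item[(D1)] $0\preceq0$. If $m=n=0$, then $M\preceq k(\emptyset,\emptyset)$ for all $k\ge\dim M$.
\item[(D2)] If $0\to M'\to M\to M''$ is exact, $M'\preceq\chi'$ and $M''\preceq\chi''$, then
$M\preceq\chi'+\chi''$.
\item[(D3)] If $M\preceq\chi$, then $M\otimes V\preceq F\chi$.
\item[(D4)] If $M$ is $i$-tight and $\partial_iM\preceq\chi$, then $M\preceq\iota_i\chi$.
\end{enumerate}
By (D2), a bound for $M$ is also a bound for every module which embeds in $M$.

\begin{Prop}\label{closure}
Let $M\preceq\chi$ in an admissible type. Then
\begin{enumerate}
\item[\rm(1)] $\partial_iM\preceq\partial_i\chi$,
\item[\rm(2)] $EM\preceq E\chi$,
\item[\rm(3)] $\Gamma_iM\preceq\Gamma_i\chi$, provided that the type of $\Gamma_iM$ is admissible.
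\end{enumerate}
\end{Prop}
\begin{proof}
We prove the assertions in order, each by induction on $m+n$ and then on the length of a
derivation. Rule (D1) is trivial, and (D2) is preserved by left exact functors. It remains to treat
derivations ending in (D3) or (D4). In each case the bound obtained below is the required one by
\eqref{comb}. We write $V'$ for the vector representation of the smaller algebra.

(1) For (D3), use $\partial_i(N\otimes V)\cong\partial_iN\otimes V'$. For (D4) with the same index
$i$ there is nothing to prove.

Suppose that $M$ is $1$-tight, $\partial_1M\preceq\psi$, and $i=0$. By (U4), multiplication by
$\sigma e_{1d}$ is a homomorphism
\[
\partial_1\partial_0M=\bigoplus_{\nu_1=a,\ \nu_d=b+1}M_\nu\ \longrightarrow
\bigoplus_{\nu_1=a+1,\ \nu_d=b}M_\nu=\partial_0\partial_1M
\]
in $\cC(m-1,n-1;a+1,b+1)$. We claim that a submodule $L\subseteq\partial_0M$ with
$e_{1d}\,\partial_1L=0$ is zero. The weights of $L$ have $\nu_d\ge b+1$. In \eqref{PBW} only the
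last factor changes $\nu_d$, and $k_d\le1$. Hence $\partial_1(UL)=0$, and tightness gives $L=0$.

The claim shows that $\partial_0M$ is $1$-tight. Applying it to the submodule of $\partial_0M$
generated by the kernel of the displayed map, and using Lemma \ref{basic}(1), we see that this map
is injective. By induction $\partial_1\partial_0M\preceq\partial_0\psi$, so
$\partial_0M\preceq\iota_1\partial_0\psi$. With the indices exchanged, the same argument uses
$e_{d1}$.

(2) Let $M=N\otimes V$ with $N\preceq\psi$, and put $Z=N\otimes V^*$. Then
$EM\cong\Gamma^{a,b}(Z\otimes V)$ by \eqref{swap}. Also $Z[a-1]_0\cong\partial_0N$ and
$Z[b-1]_1\cong\partial_1N$. So in Lemma \ref{seq} we have $Y_i\preceq\iota_i\partial_i\psi$, by (1)
and (D4). Therefore
\[
EM\preceq FE\psi+\iota_0\partial_0\psi+\iota_1\partial_1\psi.
\]

Next let $M$ be $i$-tight with $\partial_iM\preceq\psi$. By Lemma \ref{tight}, $EM$ is $i$-tight
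and $\partial_iEM$ embeds in $\partial_iM\otimes V'^*$. As $\partial_iEM$ lies in $\cC(\tau_i)$,
it embeds in $E\partial_iM$. Thus $EM\preceq\iota_iE\psi$.

(3) We treat $i=0$, the other case being the same. If $m=0$, then $\Gamma_0$ is the identity and
nothing depends on $a$. Assume $m\ge1$.

Let $M=N\otimes V$ with $N\preceq\psi$. Apply Lemma \ref{seq} to $Z=N$, with $(a+1,b)$ in place of
$(a,b)$. Then $Y_1=0$. The module $\partial_0Y_0$ embeds in $\partial_0N$, and by admissibility it
lies in $\cC(m-1,n;a+1,b+1)$. So it embeds in $\Gamma_0\partial_0N$. By (1) and induction,
$\Gamma_0M\preceq F\Gamma_0\psi+\iota_0\Gamma_0\partial_0\psi$.

If $M$ is $0$-tight, then $\Gamma_0M=0$. Finally let $M$ be $1$-tight with
$\partial_1M\preceq\psi$. Then $\Gamma_0M$ is $1$-tight. The submodule $\partial_1\Gamma_0M$ of
$\partial_1M$ lies in $\cC(m,n-1;a+2,b)$, hence in $\Gamma_0\partial_1M$. Thus
$\Gamma_0M\preceq\iota_1\Gamma_0\psi$.
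\end{proof}

\begin{Prop}\label{hom}
If $M\preceq\chi$ and $N\preceq\psi$ in the same admissible type, then
$\dim\Hom_U(N^\vee,M)\le\langle\psi,\chi\rangle$.
\end{Prop}
\begin{proof}
Induct on a derivation of $M\preceq\chi$, for all $N$ at once. The cases (D1) and (D2) are clear.
For (D3), with $M=M'\otimes V$ and $M'\preceq\chi'$, we have
\[
\Hom(N^\vee,M'\otimes V)\cong\Hom\big((N\otimes V^*)^\vee,M'\big)=\Hom\big((EN)^\vee,M'\big).
\]
By Proposition \ref{closure}, the dimension is at most
$\langle E\psi,\chi'\rangle=\langle\psi,F\chi'\rangle$. For (D4), with $\partial_iM\preceq\chi'$,
tightness shows that $\Hom(N^\vee,M)$ embeds in $\Hom((\partial_iN)^\vee,\partial_iM)$. The
dimension is at most $\langle\partial_i\psi,\chi'\rangle=\langle\psi,\iota_i\chi'\rangle$.
\end{proof}

Let $H(m,n;r)$ be the set of partitions $\lambda$ of $r$ with $\lambda_{m+1}\le n$. Let
$f^\lambda$ be the number of standard tableaux of shape $\lambda$. For $(\alpha,\beta)\in\cP(m,n)$
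put
\[
\lambda_{m,n}(\alpha,\beta)=(\alpha_1+n+1,\dots,\alpha_m+n+1,\beta'_1,\beta'_2,\dots),
\]
where $\beta'$ is the conjugate partition. Those of size $r$ run once through
$H(m,n;r)\setminus H(m-1,n;r)$, where $H(-1,n;r)$ is empty. Define
\[
\xi_r^{m,n}=\sum_{|\lambda_{m,n}(\alpha,\beta)|=r}f^{\lambda_{m,n}(\alpha,\beta)}\,(\alpha,\beta).
\]

\begin{Prop}\label{tensor}
If $m+n\le\ell$ or $mn=0$, then $\Gamma^{1,0}X_r\preceq\xi_r^{m,n}$ in type $(m,n;1,0)$.
\end{Prop}
\begin{proof}
The hypothesis says that this type is admissible. For $m=0$, repeated use of (D4) gives
$X_0\preceq(\emptyset,\emptyset)$. Hence $X_r\preceq F^r(\emptyset,\emptyset)=\xi_r^{0,n}$.

For $m\ge1$ we induct on $m$ and $r$. Both sides vanish for $r=0$. Apply Lemma \ref{seq} with
$Z=X_r$ and $(a,b)=(1,0)$. Again $Y_1=0$. The module $\partial_0Y_0$ lies in $\cC(m-1,n;1,1)$ and
embeds in $X_r[0]_0$, which is the tensor space $X_r'$ for $(m-1,n)$. So it embeds in
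$\Gamma_1\Gamma^{1,0}X'_r$. Proposition \ref{closure}(3) now gives
\[
\Gamma^{1,0}X_{r+1}\preceq F\xi_r^{m,n}+\iota_0\Gamma_1\xi_r^{m-1,n}.
\]
The right side is $\xi_{r+1}^{m,n}$ by the branching rule. Indeed, a removable box of
$\lambda_{m,n}(\alpha,\beta)$ comes from $\alpha$, comes from $\beta$, or is the box $(m,n+1)$.
The last case occurs exactly when $\alpha_m=0$, and it leaves
$\lambda_{m-1,n}(\alpha,\beta+(1^n))$.
\end{proof}

\section{Schur--Weyl reciprocity for $U$ and $\cH_r$}
Put $h_r=\sum_{\lambda\in H(m,n;r)}(f^\lambda)^2$. Over $\Q(\mathbf q)$, both $\cA_r$ and $\cE_r$
have dimension $h_r$ \cite[Theorems 4.4 and 5.1]{Mit}. They are respectively the image and the
kernel of matrices over $\cZ$. Since ranks cannot increase under specialization, over $K$ we have
\begin{equation}\label{semi}
\dim\cA_r\le h_r\le\dim\cE_r.
\end{equation}

\begin{Theo}\label{dim}
If $m+n\le\ell$, then $\dim\cE_r=h_r$ for every $r$.
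\end{Theo}
\begin{proof}
Let $M=\Gamma^{1,0}X_r$. Propositions \ref{hom} and \ref{tensor} give
\[
\dim\Hom_U(M^\vee,M)\le\sum_{\lambda\in H(m,n;r)\setminus H(m-1,n;r)}(f^\lambda)^2.
\]
For $m=0$ this says that $\dim\cE_r\le h_r$. For $m\ge1$, restrict endomorphisms to $X_r[0]_0$,
the tensor space for $(m-1,n)$. An endomorphism restricts to zero exactly when its image lies in
$\cC(m,n;1,0)$. So the kernel of restriction is $\Hom_U(M^\vee,M)$. Induction on $m$ gives
$\dim\cE_r\le h_r$, and \eqref{semi} gives equality.
\end{proof}

From now on $m,n\ge1$. To study $\cI_r$, adjoin an even basis vector $v_0$ before $v_1$. Let
$\widetilde X_r$ be the resulting tensor space for $(m+1,n)$, and put
\[
N_r=(\Gamma^{1,0}\widetilde X_{r+1})[1]_0.
\]
By Lemma \ref{basic}(2), $N_r\in\cC(m,n;1,1)$ for every value of $\ell$. Its weights have
coordinate sum $r$.

\begin{Lem}\label{rec}
$\dim\cI_{r+1}\le(r+1)\dim\cI_r+\dim\Hom_U(X_r,N_r)$.
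\end{Lem}
\begin{proof}
An element $g\in\cI_{r+1}$ kills $\widetilde X_{r+1}[0]_0=X_{r+1}$, so it maps
$\widetilde X_{r+1}$ into $\Gamma^{1,0}\widetilde X_{r+1}$. Hence $x\mapsto(x\otimes v_0)g$ is a
homomorphism $X_r\to N_r$. Write
\[
g=\sum_{j=1}^{r+1}g_jT_rT_{r-1}\cdots T_j,\qquad g_j\in\cH_r.
\]
By \eqref{T}, the $j$-th term sends $x\otimes v_0$ to $xg_j$ with $v_0$ inserted in position $j$.
So the homomorphism vanishes only if every $g_j$ lies in $\cI_r$.
\end{proof}

\begin{Prop}\label{image}
If $m+n<\ell$, then $\dim\cA_r=h_r$ for every $r$.
\end{Prop}
\begin{proof}
The types $(m+1,n;1,0)$ and $(m,n;1,1)$ are admissible. By Propositions \ref{closure} and
\ref{tensor}, we have $N_r\preceq\partial_0\xi_{r+1}^{m+1,n}$ and
$\Gamma^{1,1}X_r\preceq\Gamma_1\xi_r^{m,n}$. Every map $X_r\to N_r$ factors through
$(\Gamma^{1,1}X_r)^\vee$. Therefore
\[
\dim\Hom_U(X_r,N_r)\le\langle\Gamma_1\xi_r^{m,n},\partial_0\xi_{r+1}^{m+1,n}\rangle
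=\sum f^\mu f^\lambda=:c_r.
\]
The sum is over partitions $\mu$ of $r$ and $\lambda$ of $r+1$ with
$\lambda=\mu\cup\{(m+1,n+1)\}$. These are exactly the pairs $\mu\subset\lambda$ with
$\mu\in H(m,n;r)$ and $\lambda\notin H(m,n;r+1)$. The rules
$f^\lambda=\sum_{\mu\subset\lambda}f^\mu$ and $\sum_{\lambda\supset\mu}f^\lambda=(r+1)f^\mu$ give
\[
(r+1)!-h_{r+1}=\sum_{\lambda\notin H(m,n;r+1)}(f^\lambda)^2=(r+1)(r!-h_r)+c_r.
\]
By Lemma \ref{rec} and induction, $\dim\cI_r\le r!-h_r$. Now use \eqref{semi}.
\end{proof}

We turn to the case $m+n\ge\ell$.

\begin{Prop}\label{faithful}
If $m+n\ge\ell$ and $r<R$, then $\cI_r=0$.
\end{Prop}
\begin{proof}
Let $g(m,n,k)$ be the maximum of $uu'$ over $0\le u\le m$ and $0\le u'\le n$ with $u+u'\le k$.
Consider any type $(m,n;a,b)$ with $1\le a+b\le\ell$ and $k=a+b+m+n-\ell\ge0$. We claim that if
the weights of a nonzero $M\in\cC(m,n;a,b)$ have coordinate sum $s$, then
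\[
s\ge am+bn+mn-g(m,n,k).
\]
This is clear if $mn=0$ or $a+b=\ell$, since then $g(m,n,k)=mn$. Otherwise we use downward
induction on $a+b$. Assume $m\ge n$; if $m<n$, use the other slice. If $M[a]_0\ne0$, then Lemma
\ref{basic}(2) and induction give
\[
s-a\ge a(m-1)+(b+1)n+(m-1)n-g(m-1,n,k),
\]
which implies the claim. If $M[a]_0=0$, then $M\in\cC(m,n;a+1,b)$, and the claim follows from
$g(m,n,k+1)\le g(m,n,k)+m$.

For $a=b=1$ the claim reads $s\ge R-1$. So $N_r=0$ for $r+1<R$, and Lemma \ref{rec} completes the
proof.
\end{proof}

We shall use the following theorem of Du and Gu \cite[Corollary 8.4]{DG}; see also
\cite[\S3]{DLZ}.
\begin{enumerate}
\item[(DG)] Over $\cZ$, the Lusztig form maps onto the algebra of Hecke algebra endomorphisms of
the integral tensor space.
\end{enumerate}

\begin{Prop}\label{small}
If $\cI_r=0$, then $\cA_r=\cE_r$.
\end{Prop}
\begin{proof}
We adapt the usual double centralizer argument for generators. Since $\cH_r$ is self-injective and
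$X_r$ is faithful, $\cH_r$ is a summand of a direct sum of copies of $X_r$. So there are
$x_j\in X_r$ and $\phi_j\in\Hom_{\cH_r}(X_r,\cH_r)$ with $\sum_j\phi_j(x_j)=1$. Each $\phi_j$ has
the form $x\mapsto\sum_w\gamma(xT_{w^{-1}})T_w$ for a linear form $\gamma$ on $X_r$.

Hence, for $y\in X_r$, the operator $x\mapsto y\phi_j(x)$ is a $K$-linear combination of
specializations of integral Hecke algebra endomorphisms. By (DG) it lies in $\cB_r$. For
$\varphi\in\cE_r$ we obtain
\[
\varphi(y)=\sum_j\varphi\big(y\phi_j(x_j)\big)=y\sum_j\phi_j\big(\varphi(x_j)\big).
\]
Thus $\varphi\in\cA_r$.
\end{proof}

\begin{Prop}\label{mono}
If $r\ge1$ and $\cA_{r+1}=\cE_{r+1}$, then $\cA_r=\cE_r$.
\end{Prop}
\begin{proof}
Solve the triangular system $c_k\theta_k+(q-q^{-1})\sum_{l>k}c_l=1$, $1\le k\le d$. Regard
$g\in\End_K(X_r\otimes V)$ as a matrix over $\End_K(X_r)$, and put $\Tr(g)=\sum_lc_lg_{ll}$. This
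is a map of $\End_K(X_r)$-bimodules. It sends $1$ to a scalar, and by \eqref{T} it sends $T_r$ to
$1$. Since $\cH_{r+1}=\cH_r+\cH_rT_r\cH_r$, it maps $\cA_{r+1}$ into $\cA_r$.

For $\varphi\in\cE_r$, the composite of $\varphi\otimes1$ and $T_r$ lies in $\cE_{r+1}=\cA_{r+1}$.
Its image under $\Tr$ is $\varphi$.
\end{proof}

\begin{Theo}\label{main}
Let $K$ be any field, $q\in K^\times$, and $m,n,r\ge1$.
\begin{enumerate}
\item[\rm(1)] $\End_{\cB_r}V^{\otimes r}=\cA_r$ if and only if $r<R$.
\item[\rm(2)] $\End_{\cA_r}V^{\otimes r}=\cB_r$ if and only if $\ell\ne2$ or $r=1$.
\end{enumerate}
In particular, $\cA_r$ and $\cB_r$ are mutual commutants for all $r$ if and only if $m+n<\ell$.
\end{Theo}
\begin{proof}
(1) If $m+n<\ell$, combine Theorem \ref{dim} and Proposition \ref{image}. Let $m+n\ge\ell$. For
$r<R$, combine Propositions \ref{faithful} and \ref{small}. Since $R<(m+1)(n+1)$, we have
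$h_R=R!$. Proposition \ref{kernel} and \eqref{semi} then give $\dim\cA_R<R!\le\dim\cE_R$. By
Proposition \ref{mono}, $\cA_r\ne\cE_r$ for all $r\ge R$.

(2) This is a consequence of \cite{DR,DG}. The integral Hecke algebra endomorphisms have a basis
indexed by the double cosets $\fS_\nu w\fS_\mu$ for which $\theta_\nu$ and $\theta_\mu$ agree on
the corresponding intersection of parabolic subalgebras \cite[5.8]{DR}. This basis stays linearly
independent over $K$, and by (DG) it spans $\cB_r$. By \eqref{perm} and Mackey's formula,
$\dim\End_{\cH_r}(X_r)$ counts the double cosets satisfying the same condition over $K$. The two
counts agree if $q\ne-q^{-1}$, that is, if $\ell\ne2$. If $\ell=2$, all double cosets contribute
over $K$, and the count is strictly larger exactly when $r\ge2$.
\end{proof}

\begin{Rem}
The equality $\cA_r=\cE_r$ also holds over any commutative ring in which $q$ and
$[2],\dots,[m+n]$ are invertible. Over the corresponding localization of $\cZ$, consider the
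complex of finite free modules $\cH_r\to\End(X_r)\to\End(X_r)^{\oplus k}$, whose second map takes
commutators with generators of the image of the Lusztig form. We have shown that it is exact in the
middle over every residue field, with both ranks constant. It is therefore locally split, and stays
exact under every base change.
\end{Rem}

\section{A jump in the dimension of the commutant}
The bound $\ell$ in Theorem \ref{dim} cannot be replaced by $\ell+1$. The extra endomorphism
constructed below comes from the triple cover of the alternating group $\mathfrak A_7$.

\begin{Theo}\label{jump}
In characteristic $3$ we have $\dim\End_{GL(2|2)}(V^{\otimes7})>7!$. In characteristic $0$ this
dimension is $7!$.
\end{Theo}
\begin{proof}
The second assertion is the equality $h_7=7!$. Let $K$ have characteristic $3$, and take $q=1$,
$m=n=2$ and $G=\fS_7$. We let $G$ act on the left of $X=X_7$. Let $x_k$ and $y_k$ be the sum and
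the signed sum of the elements of $\fS_k$.

We first show that $\cI_7=Kx_7\oplus Ky_7$. Both elements kill $X$, as in the cases $a=1$ and
$b=1$ of Proposition \ref{kernel}. Conversely, the weights $(2,2,2,1)$ and $(2,1,2,2)$ show that
$\cI_7$ annihilates all the elements $(1\pm s_1)(1\pm s_3)(1\pm s_5)$ with mixed signs. So it
annihilates $1-s_1s_3$ and its conjugates, and is fixed by $\mathfrak A_7$.

The elements of $\Q G$ preserving the integral tensor space form a lattice. Its reduction is a
sub-bimodule $\cE'\subseteq\cE_7$ of dimension $7!$ which contains $\cA_7$. By the Brauer--Nesbitt
theorem, $\cE'/\cA_7$ has the same composition factors as $\cI_7$, namely $K\boxtimes K$ and
$\sgn\boxtimes\sgn$. It therefore suffices to find $\sgn\boxtimes K$ in $\cE_7/\cA_7$.

Let $c,s\in\fS_3$ be a $3$-cycle and a transposition, and put $z=(c-c^{-1})(1+s)$. Then
\begin{equation}\label{z}
zs=z,\qquad zc=z-y_3,\qquad sz=-z,\qquad cz=z-x_3.
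\end{equation}
Let $P=\fS_3\times\fS_3\subset G$. Using coset representatives which include $1$, put
\[
\gamma=x_3\otimes y_3,\qquad\alpha=\sum_{g\in P\backslash G}(x_3\otimes z)g,\qquad
\beta=\sum_{g\in G/P}\sgn(g)\,g(z\otimes y_3).
\]
The $\fS_3$-module $V^{\otimes3}$ is a sum of trivial, sign and projective modules. On each of
these, $z(\ker x_3)\subseteq\operatorname{im}y_3$: the element $z$ kills the first two, and for
the regular module we use \eqref{z}. Since $(x_3\otimes x_3)\sum_{g\in P\backslash G}g=x_7$ kills
$X$, it follows that $\alpha X\subseteq\gamma X$.

Let $*$ be the anti-involution $g\mapsto g^{-1}$. The same argument with $y_7$ gives
$\beta^*X\subseteq\gamma X$. Taking orthogonal complements for the standard invariant form on $X$,
we obtain $\ker\gamma\subseteq\ker\beta$. So there is a well defined $\varphi\in\cE_7$ with
\[
\varphi(v)=\beta v'\quad\text{whenever}\quad\gamma v'=\alpha v.
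\]
For $g\in G$, \eqref{z} gives $\alpha g-\alpha=\gamma u_g$ and $g\beta-\sgn(g)\beta=u'_g\gamma$
with $u_g,u_g'\in KG$. Thus $\varphi g-\varphi=\beta u_g$ and $g\varphi-\sgn(g)\varphi=u'_g\alpha$
lie in $\cA_7$. It remains to prove that $\varphi\notin\cA_7$.

We work with right modules. Let $\xi\in\Ext^1_G(K,\gamma KG)$ be the class of
$K\alpha+\gamma KG$. Let $\eta\in\Ext_G^1(\gamma KG,\cI_7)$ be the pullback of
$0\to\cI_7\to KG\to\cA_7\to0$ along the map $\gamma u\mapsto\beta u$. If $\varphi\in\cA_7$, this
map extends to $K\alpha+\gamma KG$ by $\alpha\mapsto\varphi$. The Yoneda product $\eta\xi$ is then
zero.

Now $\gamma KG$ is induced from the $P$-module $K\gamma$. Under Shapiro's lemma, $\xi$ and the
$Ky_7$-component of $\eta$ become the $P$-extensions $K(x_3\otimes z)+K\gamma$ and $K\beta+Ky_7$.
By \eqref{z}, they represent generators of $H^1(\fS_3,\sgn)$ for the second and the first factor
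of $P$ respectively. By the K\"unneth formula their product generates $H^2(P,\sgn)\cong K$. The
$Ky_7$-component of $\eta\xi$ is the corestriction of this product. As $[G:P]=140$ is prime to
$3$, it generates $H^2(G,\sgn)$.

The Schur multipliers of $\mathfrak A_7$ and $\fS_7$ have orders $6$ and $2$ \cite{Sch}. Hence
$H^2(\mathfrak A_7,K)\ne0$ and $H^2(G,K)=0$. Since
$H^2(\mathfrak A_7,K)=H^2(G,K)\oplus H^2(G,\sgn)$, we get $H^2(G,\sgn)\ne0$. So $\eta\xi\ne0$, and
$\varphi\notin\cA_7$.
\end{proof}

\end{document}
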